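# Exact superuniversality in the phase-ordering of strongly disordered two-dimensional ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-ordering kinetics of the two-dimensional Ising ferromagnet with very broadly distributed bonds is solved at positive temperature, with rigorous error bounds. The domains are the invasion-percolation basins of the bonds which are still frozen. Depending on the bond distribution, their size $L(t)$ may grow logarithmically, or algebraically with $z\propto\varepsilon/T$ and simple ageing. Once time is expressed through $L(t)$, the normalised correlation functions are the same in all these cases. This superuniversality class differs from that of the pure model. The autocorrelation exponent lies in $[3/2,2)$, and equals $91/48$ with the standard percolation exponent. The domain walls have a dimension strictly larger than one. The solution holds in a window of domain sizes which diverges with the breadth of the disorder.

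## I. INTRODUCTION

A system which is cooled suddenly into an ordered phase may keep evolving on every accessible time scale, more and more slowly as it grows older. This ageing was studied early on in polymers, where very different materials were found to follow a common master curve [1]. Ferromagnets are the simplest setting in which one can ask why such curves should be independent of the material.

In a ferromagnet, ageing comes from the growth of ordered domains of linear size $L(t)$ [2]. The basic observable is the correlator

$$C(t,s;\mathbf r)=\langle\sigma_{\mathbf r}(t)\,\sigma_{\mathbf 0}(s)\rangle,\qquad t\ge s, \tag{1}$$

which is expected to depend on the two times only through $L(t)$ and $L(s)$. The autocorrelation $C(t,s)=C(t,s;\mathbf 0)$ then decays as $(L(s)/L(t))^{\lambda_C}$. If $L\sim t^{1/z}$, it is a function of $t/s$, which is called simple ageing. For the pure two-dimensional Ising model, $z=2$, the accepted value of $\lambda_C$ is close to $5/4$, and the walls are smooth [2,3].

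Disorder pins the walls. Both logarithmic growth [4] and algebraic growth with $z$ linear in $\varepsilon/T$ [5] have been proposed, where $\varepsilon$ measures the disorder. According to the *superuniversality* hypothesis [3], the disorder enters only through $L(t)$. Henkel and Pleimling [6] tested this numerically for couplings uniform in $[1-\varepsilon/2,1+\varepsilon/2]$ and confirmed it, except at short distances and at $\varepsilon=2$. They asked whether their strongest disorder belongs to a separate class, and suggested that the walls are fractal. Later simulations found a crossover towards logarithmic growth and violations of superuniversality in two-time quantities [7,8]. Exact results exist for chains [9,10]. We know of no exact determination of the ageing correlators of a disordered ferromagnet in two dimensions.

We shall obtain one for the square-lattice model

$$\mathcal H=-\sum_{(x,y)}J_{xy}\sigma_x\sigma_y ,$$

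with independent positive couplings. The initial spins are independent fair signs. Each site is updated at rate one and then becomes $+$ with probability $(1+e^{-2h_x/T})^{-1}$, where $h_x=\sum_yJ_{xy}\sigma_y$. Averages include the disorder.

Call a law *$\alpha$-broad* if $\ln J$ has a density bounded by $\alpha\le1/2$. We treat two ensembles.

- **(A)** The couplings follow an arbitrary $\alpha$-broad law. We then put $q=0$.
- **(B)** With probability $q\le1/8$ a bond is a *defect*, whose coupling is exponential with mean $\varepsilon$. Otherwise it follows an arbitrary $\alpha$-broad law on $(0,\alpha^2\varepsilon]$.

A bond is *loose* if $J<T$. We assume that the other bonds percolate, $p=P(J>T)>1/2$, and write $m$ for the density of their infinite cluster. A bond is *frozen* at time $t$ if $J>\Gamma_t$, where

$$\Gamma_t=\frac T2\ln t,\qquad \rho_t=P(J>\Gamma_t),\qquad \delta_t=\frac{\alpha\ln(1/\alpha)}{\rho_t^{2}}+\frac{q^2}{\rho_t}. \tag{2}$$

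We only consider times with $\rho_t\le1/8$. In (B) we also require $\Gamma_t\ge2\alpha\varepsilon$, so that $\rho_t=q\,t^{-T/2\varepsilon}$. The quantity $\delta_t$ will bound all errors.

That ground states at very broad disorder are given by invasion percolation is due to Newman and Stein and to Cieplak, Maritan and Banavar [11]. Zero-temperature dynamics in this limit was studied in [12], dynamical barriers were treated by renormalisation in [13], and invasion with many sources was considered on the complete graph in [14]. The new element here is the solution of the thermally activated dynamics, together with its consequences for ageing. These are derived in section II and discussed in section III.

## II. RESULTS

The solution is based on the following construction. The *invasion* from a site $x$ starts with $I_1=\{x\}$. It obtains $I_{j+1}$ by adding the far end of the strongest bond $e_j$ leaving $I_j$. We examine bonds one at a time, when they first touch the invaded set, so that the examined couplings form an independent sequence.

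A bond is *dominant* if it is stronger than its six neighbours. A *root* at time $t$ is a frozen dominant bond. Let $R_t(x)$ be the first root touched by the invasion from $x$. Sites with the same root form a *basin*.

Let $v$ be the first invaded site which touches a frozen bond, and let $A$ be the set invaded before $v$. From $v$ onwards, the invasion follows the strongest bond of each successive site until this bond is dominant. We call this the *ascent*, and include in it both ends of the root. Each further step of the ascent needs a new frozen bond, which has probability at most $3\rho_t$. Hence the number $N$ of bonds touching $A$ or the ascent satisfies

$$E N^2=O(\rho_t^{-2}), \tag{3}$$

and the mean number examined after the first frozen one is $O(1)$.

We need a standard property of spanning forests [15].

**Lemma.** *If the invasion from $x$ reaches $y$ no later than it first touches a root, then $R_t(y)=R_t(x)$.*

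*Proof.* Let $Z$ be the set of endpoints of roots. Mark every bond used by some invasion on its way to $Z$. A marked bond is the strongest one leaving a finite set disjoint from $Z$. Suppose that a self-avoiding marked path joined two sites of $Z$, and take its weakest bond. The path would cross the boundary of the corresponding set a second time, through a stronger bond, which is impossible. Since $x$ and $y$ are joined by marked bonds, their invasions reach $Z$ at the same site. ∎

Basins are therefore connected, and they can only merge as time goes on.

A site is *anchored* at time $t$ if its cluster $D$ of non-loose bonds contains a frozen bond. Equivalently, its invasion uses no loose bond before reaching the root. The *label* of $(x,t)$ is $R_t(x)$ if $x$ is anchored, and the pair $(D,t)$ otherwise.

**Theorem 1.** *Take points $(x_i,t_i)$ whose times are pairwise equal or differ by a factor of at least two. There are signs $\eta$ attached to their labels, which are independent and fair given the couplings, such that*

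$$\sigma_{x_i}(t_i)=\eta\bigl(\text{label of }(x_i,t_i)\bigr)\quad\text{for all }i \tag{4}$$

*except with probability $O(\sum_i\delta_{t_i})$. The implied constant is absolute.*

*Proof.* Consider one point $(x,t)$. We may assume that $\alpha$ is small and $\delta_t\le1$. Put $K=1/\alpha$ and $\Gamma=\Gamma_t$. Let $\Delta=\Gamma/2$ in (A) and $\Delta=\alpha\varepsilon$ in (B). In both cases

$$KT\le\Delta\le\Gamma/2,\qquad \Gamma\le K^2\Delta . \tag{5}$$

In (A) this follows from $P(T<J\le\Gamma)\ge3/8$, which forces $\ln(\Gamma/T)\ge3K/8$. In (B), $p>1/2$ forces $T\le\alpha^2\varepsilon$, while $\delta_t\le1$ gives $\Gamma=\varepsilon\ln(q/\rho_t)\le K\varepsilon$.

*Separation of the couplings.* We require that $N\le K$ and that the $N$ examined bonds have the following properties.

- Couplings which are not defects differ from each other, and from $T$, by factors of at least $K$.
- In (A), each coupling differs from $\Gamma$ by a factor of at least $K$.
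- In (B), no two defects are adjacent, and each satisfies $J\ge\Delta$ and $|J-\Gamma|\ge2\Delta$.

Given the earlier bonds, the $j$-th one violates a condition on ratios with probability $O(j\alpha\ln K)$. It is a defect of forbidden strength with probability at most $5\alpha$. The mean number of adjacent pairs of defects is at most $6q^2EN$. By (3), the requirements fail with probability $O(\delta_t)$.

Fix couplings which satisfy them. Summing geometric series gives three facts.

- **(a)** At each site of the ascent, the strongest bond exceeds the sum of the other three by at least $\Gamma+\Delta$.
- **(b)** The bonds touching $A$ consist of disjoint defects inside $A$, each with $J\le\Gamma-2\Delta$, and of other bonds of total strength $S\le4\alpha\Delta$.
- **(c)** For $I_j\subset A$, the bond $e_j$ is at least twice as strong as all other bonds leaving $I_j$ together. Non-loose examined bonds have $J\ge KT$, and the loose ones have total strength at most $2T/K$.

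For (b), note that a defect touching $A$ is invaded at once. Its far end cannot be $v$, which touches a frozen defect.

*The root.* By (a), an update on the ascent fails to copy the spin across the strongest bond with probability at most $e^{-2(\Gamma+\Delta)/T}\le t^{-1}e^{-2K}$. So, except with probability $Ke^{-2K}$, there is no failure up to time $t$.

Define $\eta$ of the root as the initial spin at that end whose clock rings later. After the first update of the root, both its ends have this value. It reaches $v$ after at most $K$ further updates in the right order. These occur before $t/2$ except with probability $2(K+1)/t$, and $t\ge e^{4K}$ by (5). We may thus assume that $\sigma_v=\eta$ throughout $[t/2,t]$.

*Equilibration.* Consider the heat-bath chain in $A$ with fixed outer spins. Deleting the bonds of total strength $S$ changes Gibbs probabilities and transition rates by factors of at most $e^{2S/T}$. By the variational formula, the spectral gap changes by a factor of at most $e^{6S/T}\le e^{\Delta/T}$.

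What remains are free spins and independent dimers. A dimer has gap $1-\tanh(J/T)\ge e^{-2J/T}$. By (b), the original chain therefore has gap

$$g\ge t^{-1}e^{3u},\qquad u=\Delta/T\ge K .$$

Its smallest Gibbs probability obeys $\ln(1/\mu_{\min})\le K+2K\Gamma/T\le3u^4$. After a time $t/2$, its total-variation distance from equilibrium is at most

$$\mu_{\min}^{-1/2}e^{-gt/2}\le\exp\bigl(\tfrac32u^4-\tfrac12e^{3u}\bigr)\le e^{-K}. \tag{6}$$

The same bound holds in a non-anchored cluster $D\subset A$, with or without its boundary bonds.

*Anchored sites.* If $x=v$ we are done. Otherwise, suppose that $\eta=+$. Start an auxiliary chain in $A$ at time $t/2$ from all spins $-$, with $\sigma_v=+$ and all other outer spins $-$. Drive it by the same noise as the true process. By ferromagnetic monotonicity it stays below the true process, and by (6) it has equilibrated at time $t$.

If its spin at $x$ is $-$, there is a $j$ such that $I_j$ is entirely $-$ and the far end of $e_j$ is $+$. By (c), reversing $I_j$ lowers the energy by at least $J_{e_j}\ge KT$. The Gibbs probability that $\sigma_x=-$ is therefore at most $Ke^{-K}$. The case $\eta=-$ is symmetric, and we add the two failure probabilities.

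*Other sites.* If $x$ is not anchored, its cluster $D$ lies in $A$. Run three chains in $D$ during $(t/2,t]$ with the same noise:

- one with all initial and outer spins $+$;
- one with all initial and outer spins $-$;
- an isolated one, without boundary bonds, started from fresh fair signs.

The true process and the isolated chain both lie between the first two. By (c), the three Gibbs measures differ by $O(1/K)$. By (6) and monotonicity, all four processes therefore agree at $(x,t)$ except with probability $O(1/K)$.

The invasion covers $D$ before it uses a loose bond. The reversal argument thus shows that the isolated chain is uniform on $D$ at time $t$, except with probability $O(Ke^{-K})$. Define $\eta(D,t)$ as its spin at the lexicographically first site of $D$.

*Independence.* The signs $\eta(D,t)$ are fair by symmetry, and they depend on disjoint parts of the noise. Given all the noise, the signs of distinct roots are initial spins at distinct sites. A union bound over the points completes the proof. ∎

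In particular, for $t=s$ or $t\ge2s$,

$$C(t,s;\mathbf r)=P\bigl[(\mathbf r,t)\text{ and }(\mathbf 0,s)\text{ have the same label}\bigr]+O(\delta_t). \tag{7}$$

We begin the analysis of (7) with the autocorrelation, which can be found in closed form.

**Theorem 2.** *For $t\ge2s$, with constants depending only on $p$,*

$$C(t,s)=\bigl[m+O(\rho_s)\bigr]\frac{\rho_t}{\rho_s}+O(\delta_t). \tag{8}$$

*Proof.* The two labels agree exactly when the origin is anchored at time $s$ and $R_s(\mathbf 0)$ is still frozen at time $t$. Anchoring has probability $m+O(\rho_s)$, because finite clusters have finite mean size for $p>1/2$ [16].

Let $b$ be the first examined bond which is frozen at time $s$. Whether the origin is anchored is decided before $b$ is examined. Given this history, $b$ is still frozen at time $t$ with probability $\rho_t/\rho_s$. In that case so is $R_s(\mathbf 0)$, which is at least as strong. Otherwise the root survives only if one of the bonds examined after $b$ is frozen at time $t$. This has probability $O(\rho_t)$. ∎

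In ensemble (B), the leading term of (8) is

$$C(t,s)\simeq m\,(t/s)^{-T/2\varepsilon}. \tag{9}$$

This is simple ageing, with a scaling function whose form depends only on $\varepsilon/T$ and with $\lambda_C/z=T/2\varepsilon$.

We turn to the domain size. Define

$$F(\rho_t,\rho_s;\mathbf r)=P\bigl[R_t(\mathbf r)=R_s(\mathbf 0)\bigr],\qquad F_\rho(\mathbf r)=F(\rho,\rho;\mathbf r). \tag{10}$$

The invasion depends only on the ranks of the couplings. Hence $F$ is one fixed function, which involves neither their law nor $T$. Following the criterion used in [6], let $L(\rho)$ be the first distance along an axis at which $F_\rho$, linearly interpolated, equals $1/2$. We write $L(t)=L(\rho_t)$.

Call a bond *open* if it is stronger than the median. The open bonds form critical percolation. Let $B_n=[-n,n]^2$, let $\pi(n)$ be the probability that the origin is joined to $\partial B_n$ by an open path, and put $M(n)=n^2\pi(n)$. Below, $c$ denotes positive absolute constants, and $\lesssim$, $\asymp$ hold up to such constants. We use four known facts.

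- **(P1)** An annulus of radii $n$ and $2n$ contains an open circuit with probability at least $c$. The same holds for a closed dual circuit (Russo–Seymour–Welsh) [16].
- **(P2)** For $n\le n'$, one has $(n/n')^{1/2}\lesssim\pi(n')/\pi(n)\lesssim(n/n')^{c}$ [16,17].
- **(P3)** The mean number of sites of $B_n$ ever invaded from the origin is $\lesssim M(n)$ [18].
- **(P4)** With probability at least $c$, the annulus in (P1) contains an open circuit which is joined, inside the annulus, to at least $cM(n)$ open bonds.

For (P4), place a box $Q$ of side $n/4$ in the middle of the annulus. The number of its sites joined to the boundary of the doubled box has mean $\asymp M(n)$ and second moment $\lesssim M(n)^2$ [17]. It therefore exceeds $cM(n)$ with probability at least $c$. By the Russo–Seymour–Welsh and FKG inequalities, joining all these sites to a circuit costs only a constant factor.

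**Theorem 3.** *Let $\ell$ be the smallest $n$ with $\rho M(n)\ge1$. Then*

$$F_\rho(\mathbf r)\lesssim(\ell/|\mathbf r|)^{c},\qquad 1-F_\rho(\mathbf r)\lesssim(|\mathbf r|/\ell)^{c}. \tag{11}$$

*Consequently $L(\rho)\asymp\ell$ and*

$$L(t)^2\,\pi\bigl(L(t)\bigr)\asymp1/\rho_t . \tag{12}$$

*Proof.* Call a *trap* an open circuit surrounded by a closed dual circuit. The open cluster of the inner circuit is finite. An invasion which starts inside must cover this whole cluster before it crosses the dual circuit.

Given the open bonds, each is frozen independently with probability $2\rho$. By (P1), (P2) and (P4), each annulus $B_{4n}\setminus B_n$ with $n=4^j\ell$ contains, independently and with probability at least $c$, a trap whose cluster has a frozen bond within the annulus. Ascending from this bond, one finds a root in the same cluster. Hence $R_t(\mathbf 0)$ lies outside $B_n$ with probability $\lesssim(\ell/n)^c$. A common root of $\mathbf 0$ and $\mathbf r$ is far from at least one of them, which gives the first bound.

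Next let $n\le\ell$. Each examined bond is frozen with probability $\rho$, whatever came before. By (P3) and (P2), the probability that an invasion examines a frozen bond before it has travelled a distance $n$ is

$$\lesssim\rho M(n)\lesssim(n/\ell)^{3/2}. \tag{13}$$

By (P1), a trap in $B_n$ surrounds both $\mathbf 0$ and $\mathbf r$ except with probability $\lesssim(|\mathbf r|/n)^c$. Outside these exceptional events, both invasions cover its open circuit before touching a root. By the lemma, their roots agree. The choice $n=(|\mathbf r|\ell)^{1/2}$ gives the second bound. ∎

Equations (8) and (12) express the autocorrelation through the domain size. For small $\rho_s$ and $\delta_t\ll\rho_t/\rho_s$, we obtain $C(t,s)\asymp m\,M(L(s))/M(L(t))$. By (P2),

$$\left(\frac{L(s)}{L(t)}\right)^{2-c}\lesssim\frac{C(t,s)}{m}\lesssim\left(\frac{L(s)}{L(t)}\right)^{3/2}. \tag{14}$$

In this sense $3/2\le\lambda_C<2$, without any further assumption.

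The exponent is the fractal dimension of critical clusters. The law $\pi(n)=n^{-5/48+o(1)}$ is a theorem for triangular site percolation [19]. If it is accepted for the square lattice, then $\lambda_C=91/48$, and (12) gives the growth laws

$$L\sim(\ln t)^{48\alpha/91}\quad\text{in (A) with }P(J>x)\propto x^{-\alpha},$$

$$L\sim t^{1/z},\quad z=\frac{91}{24}\,\frac{\varepsilon}{T}\quad\text{in (B)}. \tag{15}$$

We next consider the walls, by which we mean the dual bonds separating different basins. Their density is $1-F_\rho(\mathbf e_1)$, where $\mathbf e_1$ is a unit vector. For $p=1$, eq. (7) shows that the density of broken bonds is half of this, up to $O(\delta_t)$. Smooth walls would give a density of order $1/L$.

**Theorem 4.** *There is an exponent $d_f>1$ such that, for small $\rho$,*

$$L^{-(2-d_f)}\lesssim1-F_\rho(\mathbf e_1)\lesssim L^{-c}. \tag{16}$$

*Proof.* The upper bound is part of (11). For the lower bound we use the roughness theorem of Aizenman and Burchard [20, Theorem 1.3].

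That theorem concerns a random family of lattice curves in a box of side $n$. Take any $k$ rectangles of a fixed aspect ratio, each at a distance from the others of at least its own diameter. Suppose that the probability that all are traversed lengthwise decays exponentially in $k$, uniformly in $n$ and in the rectangles. Then there is $d_f>1$ such that every curve whose diameter is a fixed fraction of $n$ has at least $c'n^{d_f}$ steps. This holds with probability arbitrarily close to one if $c'$ is small enough.

We check the hypothesis for the walls in a box of side $\kappa\ell$, with $\kappa$ a small constant. Take a rectangle of width $w$ and length $20w$. By (P1), with probability at least $c$ there is a trap around its centre, with the open circuit between radii $w$ and $2w$ and the dual circuit between $2w$ and $4w$.

Every bond of the trapped cluster is joined to a distance of order $w$. The probability that one of them is frozen is therefore $\lesssim\rho M(w)\lesssim\kappa^{3/2}$. If none is frozen, the lemma puts the whole open circuit in one basin. No wall can then cross the circuit, so the rectangle is not traversed.

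This blocking event has probability at least $c/2$ and depends only on a disc of radius $4w$. The discs of different rectangles are disjoint, which gives the exponential bound. For rectangles below a fixed size, use instead a fully open box with closed boundary and no frozen bond, and retain a fixed fraction of mutually distant rectangles.

It remains to find a long wall. By (11), choose $\mathbf r$ with $|\mathbf r|\asymp\ell$ and $F_\rho(\mathbf r)\le1/4$. By (13), with probability at least $1/2$ the sites $\mathbf 0$ and $\mathbf r$ lie in different basins, both of diameter at least $\kappa\ell$. A wall of at least this diameter then crosses the segment between them.

Part of this wall, of diameter $\kappa\ell/4$, lies in one of a bounded number of boxes of side $\kappa\ell$ along the segment. These boxes therefore contain on average $\gtrsim\ell^{d_f}$ wall bonds. Dividing by their area gives (16). ∎

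We can now establish superuniversality for the full space-time correlator.

**Theorem 5.** *Let $t=s$ or $t\ge2s$. If $p=1$, then for every $\mathbf r$*

$$C(t,s;\mathbf r)=F(\rho_t,\rho_s;\mathbf r)+O(\delta_t). \tag{17}$$

*For any fixed $p>1/2$,*

$$C(t,s;\mathbf r)-m^2F(\rho_t,\rho_s;\mathbf r)\to0 \tag{18}$$

*as $\delta_t\to0$, $\rho_s\to0$ and $|\mathbf r|\to\infty$, at arbitrary relative rates. Moreover, $L(\rho)$ is strictly decreasing. Hence $F$ is a function of $L(t)$, $L(s)$ and $\mathbf r$ alone, the same for all ensembles and temperatures.*

*Proof.* For $p=1$ all sites are anchored, and (17) is (7).

For general $p$, let $X_x$ indicate that $x$ belongs to the infinite non-loose cluster. Let $Y_x$ indicate that $R_t(x+\mathbf r)=R_s(x)$. Anchoring differs from the event $X_x=1$ with probability $O(\rho_s)$, and distant sites are unlikely to share a finite cluster. So (7) gives $C=E[X_{\mathbf 0}X_{\mathbf r}Y_{\mathbf 0}]+o(1)$.

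Fix $k$. For $x\in B_k$, eq. (11) shows that $Y_x=Y_{\mathbf 0}$ with probability tending to one. By translation invariance,

$$C=E\Bigl[Y_{\mathbf 0}\,|B_k|^{-1}\sum_{x\in B_k}X_xX_{x+\mathbf r}\Bigr]+o(1).$$

Approximate $X_x$ by the indicator that $x$ is joined to distance $j$. The error vanishes as $j\to\infty$. For large $|\mathbf r|$, the resulting spatial average has mean close to $m^2$ and variance $O(j^2/k^2)$, uniformly in $\mathbf r$. Letting $k\to\infty$ and then $j\to\infty$ proves (18).

Finally, $F_{\rho'}\ge F_\rho$ for $\rho'<\rho$, because basins only merge. To see that this is strict at $\mathbf r\ne\mathbf 0$, take a path from $\mathbf 0$ to $\mathbf r$ and extend it by one bond at each end. With positive probability, all its bonds are frozen at level $\rho$ but not at level $\rho'$, the two end bonds are dominant, and all other bonds touching it are closed. The two sites then share a root at level $\rho'$ but not at level $\rho$. Hence $L(\rho')>L(\rho)$. ∎

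The regime $\rho_s\to0$, $\delta_t\to0$ is wide. In (A), eq. (12) gives $\rho\gtrsim L^{-2}$, so the regime includes $1\ll L\le\alpha^{-1/5}$. In (B) with $q\to0$ and $\alpha\le q^5$, it includes $q^2\ll\rho\le q/2$.

## III. DISCUSSION

We have solved the quench of a two-dimensional bond-disordered ferromagnet in the regime of very broad disorder. The findings are the following.

1. At time $t$, every anchored spin copies the frozen bond at the bottom of its invasion basin. This determines correlation functions of all orders, see (4).

2. The growth law is not universal. Heavy tails give logarithmic growth. Exponentially distributed defects give algebraic growth with $z\propto\varepsilon/T$ and simple ageing, see (9) and (15). The latter is the type of behaviour reported in [5,6].

3. Superuniversality holds exactly across these different growth laws. It is subject to two conditions.

   (a) If loose bonds are present, the autocorrelation carries the amplitude $m$, whereas the correlator at large distances carries $m^2$. A single normalisation therefore fails at microscopic distances.

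   (b) The error $\delta_t$ must be small. For a fixed bond distribution this is a finite window of domain sizes, and we make no claim about later times.

4. The common scaling behaviour differs from that of the pure model. The bound $\lambda_C\ge3/2$ excludes the accepted pure value, and the walls are fractal. Simulations of watersheds suggest a wall dimension close to $1.22$ [11,21]. Thus both possibilities raised in [6], a separate class at strong disorder and fractal walls, are realised here.

5. Some questions remain open. The uniform couplings of [6] are not covered: their case $\varepsilon=2$ is the member $\alpha=1$ of the family $P(J<x)=(x/2)^\alpha$, which we solve for small $\alpha$. We have shown that $F_\rho$ varies on the single scale $L$, but not that it converges to a function of $\mathbf r/L$. We have not treated response functions.

As a model of real materials, the regime is extreme, since the times involved are very long. It does exhibit a definite mechanism for a master curve. The late-time state depends only on the order of the bond strengths and on the fraction of bonds still frozen, so the material enters only through the clock $\rho_t$. The proof of Theorem 1 uses ferromagnetic monotonicity, and it would be interesting to know whether the same curve survives in the presence of frustration.
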